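\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Small type II blow-up]{A short proof of the universality of small
type II blow-up for the non-radial energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duyckaerts, Kenig and Merle proved that, in dimensions $3$ and $5$, a type II
blow-up solution of the focusing energy-critical wave equation which is not much
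larger than the ground state $W$ is asymptotically the sum of a regular part and a
concentrating Lorentz transform of $W$. We give a short proof from multiplier
identities, the small data theory and classical facts on the Sobolev inequality.
It uses no profile decomposition, rigidity theorem or modulation equations. It
also covers dimension $4$, and the smallness condition is explicit.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\in\{3,4,5\}$, $p=\frac{2N}{N-2}$ and $k=\frac{N-2}{2}$. We study
real-valued solutions of
\begin{equation}\label{NLW}
\partial_t^2u-\Delta u=f(u),\qquad f(u)=|u|^{p-2}u,\qquad x\in\RR^N,
\end{equation}
with $\vec u=(u,\partial_tu)$ in the energy space $\HH=\hdot\times L^2$. The norm
of $\HH$ is preserved by the dilations and translations
$$
\vec g=(g,\dot g)\longmapsto \vec g^{\,\lambda,c}=(g^{\lambda,c},\dot g^{\lambda,c})
=\Big(\frac1{\lambda^{k}}\,g\Big(\frac{\cdot-c}{\lambda}\Big),
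\frac1{\lambda^{k+1}}\,\dot g\Big(\frac{\cdot-c}{\lambda}\Big)\Big),
$$
and the flow conserves the energy and the momentum
$$
E(\vec u)=\int e(u),\quad e(u)=\frac12(\partial_tu)^2+\frac12|\nabla u|^2-\frac1p|u|^p,
\qquad P(\vec u)=\int\partial_tu\,\nabla u .
$$

A solution whose maximal time $T_+$ is finite, and which stays bounded in $\HH$,
is said to blow up with type II. The examples of \cite{KST,HR} concentrate the
stationary solution
$$
W=\Big(1+\frac{|x|^2}{N(N-2)}\Big)^{-k},\qquad
\sigma:=\int|\nabla W|^2=\int W^p .
$$
Without symmetry, its Lorentz transforms must also be taken into account. For
$\ell\in\RR^N$, $|\ell|<1$, write $x=x^\parallel+x^\perp$ with $x^\parallel$
parallel and $x^\perp$ orthogonal to $\ell$, and put
$$
\gamma=\sqrt{1-|\ell|^2},\qquad W_\ell(x)=W(\gamma^{-1}x^\parallel+x^\perp),\qquad
\vec W_\ell=(W_\ell,-\ell\cdot\nabla W_\ell).
$$
Then $W_\ell(x-t\ell)$ is the solution of \eqref{NLW} with data $\vec W_\ell$.

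After treating radial solutions in \cite{DKM1}, Duyckaerts, Kenig and Merle showed
in \cite[Theorem 1]{DKM2} that if $N\in\{3,5\}$, $\eta_0$ is small, $T_+<\infty$ and
\begin{equation}\label{hypDKM}
\limsup_{t\to T_+}\Big(\|\nabla u(t)\|_2^2+\frac{N-2}{2}\|\partial_tu(t)\|_2^2\Big)
\le\sigma+\eta_0,
\end{equation}
then $u$ blows up by concentrating a single $\pm\vec W_\ell$. We prove their
theorem in a slightly stronger form. Let
$$
\kappa=2\sqrt{(N-1)^{N-1}/N^N}.
$$
For $N=3,4,5$, $\kappa^2$ equals $\frac{16}{27}$, $\frac{27}{64}$,
$\frac{1024}{3125}$, so that $2\kappa>\frac87$.

\begin{theo}\label{T}
Let $N\in\{3,4,5\}$ and let $u$ be a solution of \eqref{NLW} on $[0,T_+)$, with
finite maximal time $T_+$, such that
\begin{equation}\label{hyp}
\limsup_{t\to T_+}\|\nabla u(t)\|_2^2<2\kappa\sigma .
\end{equation}
Then, after a translation of $\RR^N$, there exist $\vec v_0\in\HH$, a sign $\iota$,
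a vector $\ell$ with $|\ell|<1$, and smooth functions $\lambda(t)>0$,
$x(t)\in\RR^N$ on $(0,T_+)$ such that, as $t\to T_+$,
$$
\big\|\vec u(t)-\vec v_0-\iota\,\vec W_\ell^{\lambda(t),x(t)}\big\|_\HH\to0,\qquad
\frac{\lambda(t)}{T_+-t}\to0,\qquad \frac{x(t)}{T_+-t}\to-\ell .
$$
If \eqref{hypDKM} holds with $0<\eta_0\le\sigma/7$, then \eqref{hyp} holds, and
$|\ell|^4\le9\eta_0/\sigma$.
\end{theo}

\begin{remark}
A rotation makes $\ell$ parallel to the first axis, as in \cite{DKM2}. In the
statement of \cite[Theorem 1]{DKM2} (arXiv version) the limit of $x(t)/(T_+-t)$ is
printed with the opposite sign. The sign above is the one obtained in the last
lemma of Section 3 of that paper. It is forced, since a wave of velocity $\ell$
that reaches $0$ at time $T_+$ is located at $-(T_+-t)\ell$.
\end{remark}

\begin{remark}
For $N=4$, \cite{DKM2} obtains weak convergence along a sequence of times. We do
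not know of an earlier proof of Theorem \ref{T} in this dimension, or with an
explicit constant. We do not claim that $2\kappa$ is optimal.
\end{remark}

The proof in \cite{DKM2} extracts a minimal nonlinear profile, identifies it by a
classification of compact solutions that builds on \cite{KM} and \cite{DM}, and
concludes with an exterior energy estimate valid in odd dimensions. Later,
Duyckaerts, Jia, Kenig and Merle \cite{DJKM}, extending \cite{Jia}, decomposed
every bounded solution into solitary waves along a sequence of times. Their proof
also relies on profile decompositions. For small blow-up solutions of the wave map
equation, they passed from a sequence to all times by the coercivity of the energy
\cite{DJKMwm}. This is not available for \eqref{NLW}, because $W$ is unstable. The
one-pass theorem of Krieger, Nakanishi and Schlag \cite{KNS} handles this
instability by spectral analysis and modulation theory. For recent all-time results
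on global non-radial solutions, see Chen, Holmer and Shen \cite{CHS} and the
references there. None of the theorems just mentioned is used below.

We now outline the proof and say where its ideas come from. In \S\ref{SS:regular}
we remove the regular part of $u$, as in \cite{DKM1}. In \S\ref{SS:times} we select
good times by the Morawetz estimate of \cite{Jia,DJKM}, which goes back to
\cite{KM} and to work on wave maps, and by a virial identity used for the same
purpose in \cite{JK,DJKM}. We subtract the identities satisfied by the regular
part, so no bound on the flux through the light cone is needed.

In \S\ref{SS:sequence} we extract one weak limit at these times and eliminate the
remainder by the channel of energy for outgoing waves introduced in \cite{DJKM}.
Here the profile decomposition is replaced by Lemma \ref{L:sobolev}, a Sobolev
inequality in which one derivative may degenerate. This lemma shows that the weak
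limit has a sign, that the remainder is outgoing, and that its evolution is almost
linear. Thanks to the sign, one test function excludes self-similar limits, in
place of the unique continuation argument of \cite{KM}.

In \S\ref{SS:alltimes} we prove convergence for all times by a no-return argument
in the spirit of \cite{KNS}, with a variant of the virial functionals of
\cite{DM,DKM2}. The functional is chosen so that its main term does not depend on
the center, and no equation for the scale or the center is required.

\subsection*{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(\RR^N)$, and $A\lesssim B$ for
$A\le CB$. In Section \ref{S:universality}, $C$ may depend on $u$. For
$\Omega\subset\RR^N$,
$$
\|\vec g\|_\Omega=\|\nabla g\|_{L^2(\Omega)}+\|g\|_{L^p(\Omega)}+\|\dot g\|_{L^2(\Omega)}.
$$
We fix a smooth radial $\varphi$, equal to $1$ for $|x|\le1$ and to $0$ for
$|x|\ge2$, and set $\varphi_{\rho,c}=\varphi((\cdot-c)/\rho)$. By H\"older's
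inequality, $\|\varphi_{\rho,c}\,\vec g\|_\HH\lesssim\|\vec g\|_{|x-c|<2\rho}$ and
$\|(1-\varphi_{\rho,c})\vec g\|_\HH\lesssim\|\vec g\|_{|x-c|>\rho}$.

\section{Preliminaries}

\subsection{Cauchy problem}
For an interval $J$, let $X(J)=L^{p-1}(J,L^{2(p-1)})$. A solution on $J$ is a
distributional solution with $\vec u\in C(J,\HH)$ and $u\in X(J')$ for all compact
$J'\subset J$. The Cauchy problem is locally well posed in this class, and the
solutions are the same as in \cite{DKM2}; see \cite[Section 2]{KM}. Finite speed
of propagation holds: if two solutions have the same data at time $s$ on an open
set $\Omega$, they agree on the set of $(t,x)$ such that
$\overline B(x,|t-s|)\subset\Omega$.

The Strichartz estimates \cite{GV} state that, for $2<q\le\infty$,
$\frac1q+\frac N{\tilde q}=k$ and $s\in J$,
$$
\|w\|_{L^q(J,L^{\tilde q})}+\sup_J\|\vec w\|_\HH\lesssim
\|\vec w(s)\|_\HH+\|(\partial_t^2-\Delta)w\|_{L^1(J,L^2)} .
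$$
The space $X$ corresponds to $q=p-1>2$. Interpolating between $q=\infty$ and some
$q\in(2,p-1)$, we find $\theta\in(0,1)$ such that every free wave $w$ satisfies
\begin{equation}\label{interp}
\|w\|_{X(J)}\lesssim\|\vec w(s)\|_\HH^{1-\theta}\,\sup_J\|w\|_p^\theta .
\end{equation}
Moreover
$\|f(u)-f(v)\|_{L^1L^2}\lesssim(\|u\|_X+\|v\|_X)^{p-2}\|u-v\|_X$, so the usual
contraction argument gives $\delta_0>0$ with the following property. If $v$ is a
solution on $J$, $w$ is a free wave and $\|v\|_{X(J)},\|w\|_{X(J)}\le\delta_0$,
then the solution $\tilde u$ with data $\vec v(s)+\vec w(s)$ at time $s\in J$ is
defined on $J$, and
\begin{equation}\label{pert}
\sup_J\big\|(\tilde u,\partial_t\tilde u)-\vec v-\vec w\big\|_\HH\lesssim\|w\|_{X(J)} .
\end{equation}
In particular small data give global solutions, and a solution which has a limit
in $\HH$ at a finite endpoint of its interval extends beyond that endpoint.

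\subsection{Elliptic properties}
We use four classical results.
\begin{itemize}
\item[(E1)] (Sharp Sobolev inequality \cite{Au,Ta} and its stability \cite{BE}.)
For $g\in\hdot$,
$$
\inf_{\alpha\in\RR,\,\lambda>0,\,c\in\RR^N}\|\nabla(g-\alpha W^{\lambda,c})\|_2^2
\lesssim\|\nabla g\|_2^2-\sigma^{2/N}\|g\|_p^2 .
$$
\item[(E2)] (\cite{CGS}, with the regularity theorem of \cite{Tr}.) The nonnegative
solutions of $-\Delta g=f(g)$ in $\hdot\setminus\{0\}$ are the functions
$W^{\lambda,c}$.
\item[(E3)] (\cite{So,Ge}.) If $g_n$ is bounded in $\hdot$ and
$\|g_n\|_p\not\to0$, there are $\lambda_n,x_n$ such that a subsequence of
$\lambda_n^kg_n(x_n+\lambda_n\cdot)$ has a nonzero weak limit in $\hdot$.
\item[(E4)] (\cite{BL}.) If $g_n\rightharpoonup g$ in $\hdot$, then
$\|g_n\|_p^p=\|g\|_p^p+\|g_n-g\|_p^p+o(1)$.
\end{itemize}
For $|\ell|\le1$, let $G_\ell(g)=\|\nabla g\|_2^2-\|\ell\cdot\nabla g\|_2^2$. If
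$|\ell|<1$, a linear change of variables shows that (E1) remains true with
$\|\nabla g\|_2^2$, $W$, $\sigma$ replaced by $G_\ell(g)$, $W_\ell$,
$\sigma_\ell:=\gamma\sigma$, and that
\begin{equation}\label{values}
\begin{gathered}
G_\ell(W_\ell)=\|W_\ell\|_p^p=\sigma_\ell,\qquad
\|\ell\cdot\nabla W_\ell\|_2^2=\frac{|\ell|^2\sigma}{N\gamma},\\
E(\vec W_\ell)=\frac{\sigma}{N\gamma},\qquad P(\vec W_\ell)=-\ell E(\vec W_\ell).
\end{gathered}
\end{equation}

Let $\Gamma=x\cdot\nabla+k$. For $\vec g\in\HH$ supported in $\{|x|\le t\}$, define
$$
\Lambda_t\vec g=\dot g+t^{-1}\Gamma g,\qquad
D_t(g)=\|\nabla g\|_2^2-t^{-2}\|\Gamma g\|_2^2 .
$$
Integration by parts gives $\int g\,\Gamma g=-\|g\|_2^2$ and
$\|\Gamma g\|_2^2=\|x\cdot\nabla g\|_2^2-\frac{N^2-4}4\|g\|_2^2$. Hence
\begin{equation}\label{Dlower}
D_t(g)\ge\int\Big(1-\frac{|x|}t\Big)|\nabla g|^2+\frac1{t^2}\|g\|_2^2 .
\end{equation}

\begin{lemma}\label{L:sobolev}
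Let $g\in\hdot$. Let $D=G_\ell$ with $|\ell|\le1$, or $D=D_t$ with
$\supp g\subset\{|x|\le t\}$. Then
$$
\|g\|_p^p\le\Big(\frac{\|\nabla g\|_2^2}{\kappa\sigma}\Big)^{1/k}D(g).
$$
In particular, if $g\ne0$ and $D(g)\le\|g\|_p^p$, then
$\|\nabla g\|_2^2\ge\kappa\sigma$.
\end{lemma}

\begin{proof}
Assume $g\neq0$. We split $\|\nabla g\|_2^2=A+B$ with $B\le D(g)$. If $D=G_\ell$,
we take $\ell$ along the first axis and $A=\|\partial_1g\|_2^2$. If $D=D_t$, we use
the map $g\mapsto w(s,\omega)=e^{ks}g(e^s\omega)$. It identifies $\hdot$ with
$H^1(\RR\times S^{N-1})$, preserves the $L^p$ norm, and
$$
\|\nabla g\|_2^2=\int(\partial_sw)^2+\int\big(|\nabla_\omega w|^2+k^2w^2\big)=:A+B .
$$
Here $A=\|\Gamma g/|x|\|_2^2\ge t^{-2}\|\Gamma g\|_2^2$, so again $B\le D(g)$.

Apply the Sobolev inequality after the substitution $x_1\to\theta x_1$ in the first
case, and $s\to\theta s$ in the second. In both cases we get
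$\sigma^{2/N}\|g\|_p^2\le\theta^{-2/N}(\theta^2A+B)$. The choice
$\theta^2=B/((N-1)A)$ gives
$$
\sigma^2\|g\|_p^{2N}\le\frac{N^N}{(N-1)^{N-1}}AB^{N-1}
=\frac{4AB}{\kappa^2}B^{N-2}\le\frac{\|\nabla g\|_2^4}{\kappa^2}B^{N-2}.
$$
It remains to take the root of order $N-2$.
\end{proof}

Next we determine the small traveling waves and self-similar solutions. Part (a)
is a variant of an elliptic lemma of \cite[Section 2]{DKM2}, and we prove it in the
same way.

\begin{lemma}\label{L:elliptic}
Let $U\in\hdot\setminus\{0\}$ satisfy $\|\nabla U\|_2^2<2\kappa\sigma$.
\begin{enumerate}
\item[(a)] If $|\ell|\le1$ and $(\ell\cdot\nabla)^2U-\Delta U=f(U)$, then
$|\ell|<1$, $U=\pm W_\ell^{\lambda,c}$ for some $\lambda,c$, and
$\|\nabla U\|_2^2\ge\kappa\sigma$.
\item[(b)] If $\supp U\subset\{|x|\le1\}$, then $U$ does not solve
$(\Gamma+1)\Gamma U-\Delta U=f(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
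\EMPH{Step 1. $U$ has a sign}
Suppose that $U$ solves one of the two equations, and test it against the positive
and negative parts $U_\pm$. In case (a) we obtain $G_\ell(U_\pm)=\|U_\pm\|_p^p$. In
case (b), since $\Gamma+1=-\Gamma^*-1$, we obtain
$D_1(U_\pm)+\|U_\pm\|_2^2=\|U_\pm\|_p^p$. By Lemma \ref{L:sobolev}, each nonzero
part contributes at least $\kappa\sigma$ to $\|\nabla U\|_2^2$. So exactly one part
is nonzero, and we may assume $U\ge0$.

\EMPH{Step 2. Proof of {\rm(a)}}
If $|\ell|<1$, apply (E2) after a linear change of variables. Suppose that
$\ell=(1,0,\dots,0)$. For almost every $x_1$, the function $F=U(x_1,\cdot)$
satisfies $F\in L^p$, $\nabla F\in L^2$ and $-\Delta F=f(F)$ on $\RR^{N-1}$. This
equation is subcritical, so $F$ is $C^2$. Multiply it by $F$ and by
$x\cdot\nabla F$, with a cutoff at a radius tending to infinity. This gives
$$
\int|\nabla F|^2=\int F^p,\qquad\frac{N-3}2\int|\nabla F|^2=\frac{N-1}p\int F^p .
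$$
As $\frac{N-3}2\ne\frac{N-1}p$, we get $F=0$. Thus $U=0$, a contradiction.

\EMPH{Step 3. Proof of {\rm(b)}}
In the unit ball, let $z=\sqrt{1-|x|^2}$. The operator
$$
L=(\Gamma+1)\Gamma-\Delta
=-z\Div\big(z^{-1}(\nabla-x\,(x\cdot\nabla))\big)+k(k+1)
$$
is symmetric for the measure $dx/z$. (It is the conformal Laplacian of the
hemisphere.) On functions of $z$ it acts as
$-(1-z^2)\partial_z^2+Nz\partial_z+k(k+1)$, so it annihilates $(1+z)^{-k}$. Let
$\psi_\eps=(1+z)^{-k}\zeta(z/\eps)$, where $\zeta\ge0$ is smooth, vanishes on
$[0,1]$ and equals $1$ on $[2,\infty)$. Then $L\psi_\eps=O(\eps^{-2})$, and
$L\psi_\eps$ is supported in the shell $S_\eps=\{\eps\le z\le2\eps\}$, whose volume
is $O(\eps^2)$. Therefore
$$
\int f(U)\psi_\eps\frac{dx}z=\int U\,L\psi_\eps\frac{dx}z
\lesssim\frac1\eps\int_{S_\eps}\frac U{z^2}\,dx
\lesssim\Big\|\frac U{z^2}\Big\|_{L^2(S_\eps)} .
$$
Now $U$ belongs to $H^1_0$ of the ball and $z^2\ge1-|x|$, so $U/z^2\in L^2$ by
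Hardy's inequality. The right side thus tends to $0$ with $\eps$. Since $U\ge0$,
this forces $U=0$, a contradiction.
\end{proof}

\subsection{Some identities}
Let $u$ be a solution and
$\LL(u)=\frac12|\nabla u|^2-\frac12(\partial_tu)^2-\frac1p|u|^p$. The following
local laws hold in the sense of distributions. One checks them by mollifying in
$x$, using that $f(u)\in L^1_{\rm loc}L^2$.
\begin{align}
\partial_te(u)&=\Div(\partial_tu\,\nabla u),\label{id1}\\
\partial_t(\partial_tu\,\partial_ju)&=\Div(\partial_ju\,\nabla u)-\partial_j\LL(u),\label{id2}\\
\partial_t(u\,\partial_tu)&=\Div(u\nabla u)+(\partial_tu)^2-|\nabla u|^2+|u|^p.\label{id3}
\end{align}
We need three consequences.

\begin{claim}\label{C:identities}
\begin{enumerate}
\item[(a)] Let $Su=t\partial_tu+\Gamma u$, $\eps>0$ and
$h=((1+\eps)t^2-|x|^2)^{-1/2}$. In the region $t>0$, $|x|^2<(1+\eps)t^2$, we have
\begin{multline*}
\partial_t\Big(h\big(\partial_tu\,Su+t\LL(u)\big)-\frac k2th^3u^2\Big)
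+\Div\Big(h\big(x\LL(u)-Su\,\nabla u\big)-\frac k2xh^3u^2\Big)\\
=-h^3Su\,(Su+\eps t\partial_tu).
\end{multline*}
\item[(b)] Let $|\ell|<1$ and $m(u)=\partial_tu\,\nabla u+\ell e(u)$. Let $c(t)$ be
affine and $\xi=x-c(t)$. Then
$$
\partial_t\Big(\xi\cdot m(u)+\frac{N-1}2u\,\partial_tu\Big)
=\frac1N|u|^p-e(u)-\partial_tu\,\ell\cdot\nabla u-c'\cdot m(u)+\Div Z,
$$
where $Z=(\xi\cdot\nabla u+\frac{N-1}2u+(\ell\cdot\xi)\partial_tu)\nabla u-\xi\LL(u)$.
\item[(c)] If $w$ is a free wave with $\supp\vec w(t)\subset\{|x|\le t\}$ for
$t\ge s>0$, the quantity
$$
t\Big(\Big\|\Lambda_t\vec w+\frac w{2t}\Big\|_2^2+D_t(w)+\frac3{4t^2}\|w\|_2^2\Big)
$$
is constant for $t\ge s$.
\end{enumerate}
\end{claim}

\begin{proof}
Multiply \eqref{id1}, \eqref{id2}, \eqref{id3} by $t$, $x_j$, $k$ and add. This gives
$$
\partial_t\big(\partial_tu\,Su+t\LL(u)\big)+\Div\big(x\LL(u)-Su\,\nabla u\big)=\LL(u).
$$
Now insert the weight $h$. The terms in $\LL(u)$ cancel, since
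$(t\partial_t+x\cdot\nabla)h=-h$. What is left on the right is
$$
Su\,(\partial_tu\,\partial_th-\nabla u\cdot\nabla h)=-h^3Su\,(Su-ku+\eps t\partial_tu).
$$
As $2h^3u\,Su=\partial_t(th^3u^2)+\Div(xh^3u^2)$, we obtain (a).

For (b), multiply \eqref{id1}, \eqref{id2}, \eqref{id3} by $\ell\cdot\xi$, $\xi_j$,
$\frac{N-1}2$ and add. The same computation for a free wave, with $\ell=c=0$, shows
that
$$
t\|\vec w\|_\HH^2+2\int\Big(\Gamma w+\frac w2\Big)\partial_tw
$$
is constant. Completing the square and using $\int w\,\Gamma w=-\|w\|_2^2$ gives (c).
\end{proof}

\section{Universality of the profile}\label{S:universality}

Let $u$ be as in Theorem \ref{T}. By \eqref{hyp} and conservation of energy,
$\vec u$ is bounded in $\HH$. We replace $u(t)$ by $u(T_+-t)$, so that \emph{$u$ is
defined for small $t>0$ and blows up as $t\to0^+$}.

\subsection{The regular part}\label{SS:regular}
The following lemma is from \cite[Section 3]{DKM1}. We include its proof.

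\begin{lemma}\label{L:regular}
There exist $t_0>0$, points $y_1,\dots,y_{j_0}$ with $j_0\ge1$, and a solution $v$
on $[0,t_0]$ with $\|v\|_{X([0,t_0])}\le\delta_0$, such that
$\vec u(t)\rightharpoonup\vec v(0)$ as $t\to0$ and
$$
u-v=\sum_ja_j,\qquad\supp\vec a_j(t)\subset\{|x-y_j|\le t\},\qquad
\liminf_{t\to0}\|\vec a_j(t)\|_\HH>0 .
$$
The balls $\{|x-y_j|\le t_0\}$ are disjoint.
\end{lemma}

\begin{proof}
Fix a small $\delta_1>0$. Let $\Sigma$ be the set of points $y$ such that
$\liminf_{t\to0}\|\vec u(t)\|_{B(y,\rho)}\ge\delta_1$ for all $\rho>0$. It is
finite, because $\vec u$ is bounded in $\HH$.

If $y\notin\Sigma$, there are $\rho>0$ and $s<\rho/2$ with
$\|\vec u(s)\|_{B(y,2\rho)}<\delta_1$. The data $\varphi_{\rho,y}\vec u(s)$ at time
$s$ generate a global solution, which equals $u$ on $(0,s]\times B(y,\rho/2)$.
Likewise, $u$ equals a global solution outside a large ball. It follows that
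$\vec u(t)$ has a weak limit $\vec v_0$ as $t\to0$, and that
$(1-\chi)(\vec u(t)-\vec v_0)\to0$ in $\HH$ whenever $\chi\in C_0^\infty$ equals
$1$ near $\Sigma$. Since $u$ blows up, $\Sigma\ne\emptyset$.

Let $v$ be the solution with $\vec v(0)=\vec v_0$, and take $t_0$ small. By
\eqref{pert}, the solution with data $\vec v(s)+(1-\chi)(\vec u(s)-\vec v(s))$ at
time $s$ tends to $v$ as $s\to0$. It equals $u$ where $t\ge s$ and
$\dist(x,\supp\chi)>t$. Hence $u=v$ where $\dist(x,\Sigma)>t$. Let $y_j$ be the
points of $\Sigma$, and let $a_j$ be the part of $u-v$ supported in
$\{|x-y_j|\le t\}$. The lower bound on $\vec a_j$ follows from the definition of
$\Sigma$ and the continuity of $\vec v$.
\end{proof}

By weak convergence and \eqref{hyp},
\begin{equation}\label{hypa}
\limsup_{t\to0}\sum_j\|\nabla a_j(t)\|_2^2<2\kappa\sigma .
\end{equation}
Until \S\ref{SS:end} we fix $j$, translate $y_j$ to $0$, and write $a=a_j$. The
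function $v+a$ is a solution, as it coincides locally with $u$ or with $v$. We
denote it again by $u$.

We shall apply each identity to $u$ and to $v$, and subtract. The differences of
the densities and currents are supported in $\{|x|\le t\}$, so no boundary terms
arise. Put $\nu(t)=\|\varphi_{t,0}\,\vec v(t)\|_\HH$, which tends to $0$ as $t\to0$.
Let $Q(u)$ be a linear combination of $|u|^p$ and of products of two of the
functions $\partial_tu$, $\partial_iu$, $u/|x-c|$, with coefficients bounded by $K$
on $\{|x|\le t\}$. By the inequalities of H\"older, Sobolev and Hardy,
\begin{equation}\label{replace}
\int\big(Q(u)-Q(v)\big)=\int Q(a)+O(K\nu(t)),
\end{equation}
uniformly in $c$. This also applies to $u/t$ in place of $u/|x|$. In particular,
as $t\to0$,
\begin{equation}\label{E0P0}
E(\vec a(t))\to E_0:=E(\vec u)-E(\vec v),\qquad
P(\vec a(t))\to P_0:=P(\vec u)-P(\vec v).
\end{equation}

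Finally, for $0<s\le t\le t_0$, $c\in\RR^N$ and $\rho>0$,
\begin{equation}\label{exterior}
\|\vec a(t)\|_{|x-c|>2\rho+t-s}\lesssim\|\vec a(s)\|_{|x-c|>\rho}.
\end{equation}
If the right side is small, this follows from finite speed of propagation and
\eqref{pert} with $\vec w(s)=(1-\varphi_{\rho,c})\vec a(s)$. Otherwise it holds
because $\vec a$ is bounded in $\HH$.

\subsection{Choice of a sequence of times}\label{SS:times}
Write $\Lambda a(t)=\Lambda_t\vec a(t)$ and
$$
I(\vec g)=\|\nabla g\|_2^2-\|\dot g\|_2^2-\|g\|_p^p .
$$

\begin{lemma}\label{L:times}
There is a sequence $t_n\to0$ such that
$$
\|\Lambda a(t_n)\|_2\to0,\qquad
\sup_{0<\lambda\le t_n}\frac1\lambda\int_{t_n}^{t_n+\lambda}\|\Lambda a(t)\|_2^2\,dt\to0,
\qquad\limsup_{n\to\infty}I(\vec a(t_n))\le0 .
$$
\end{lemma}

\begin{proof}
For a bounded function $F$, let
$\langle F\rangle=\limsup_{\tau\to0}|\log\tau|^{-1}\int_\tau^{t_0}F\,\frac{dt}t$.
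This mean is subadditive. It vanishes on functions that tend to $0$ as $t\to0$, and
on $t\Psi'$ if $\Psi$ is bounded.

\EMPH{Step 1. Two averaged estimates}
Fix $\eps\in(0,1)$. Let $Q(u)$ be the expression under $\partial_t$ in Claim
\ref{C:identities}(a), and $\Psi=\int(Q(u)-Q(v))$. On $\{|x|\le t\}$ we have
$2^{-1/2}\le th\le\eps^{-1/2}$. So $\Psi$ is bounded, and by \eqref{replace},
\begin{align*}
t\Psi'&=-\int(th)^3\Lambda a\,(\Lambda a+\eps\partial_ta)+o(1)\\
&\le-\frac12\int(th)^3(\Lambda a)^2+\frac{\eps^2}2\int(th)^3(\partial_ta)^2+o(1)
\le-\frac16\|\Lambda a\|_2^2+C\eps^{1/2}+o(1),
\end{align*}
with $C$ independent of $\eps$. Taking the mean and letting $\eps\to0$, we find
$\langle\|\Lambda a\|_2^2\rangle=0$.

Next, let $Y=\frac12\int(u^2-v^2)$. The function $Y'/t+Y/t^2$ is bounded. By
\eqref{id3} and \eqref{replace},
$$
t\Big(\frac{Y'}t+\frac Y{t^2}\Big)'=Y''-\frac{2Y}{t^2}
=-I(\vec a)-\frac{\|a\|_2^2}{t^2}+o(1).
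$$
Hence $\langle I(\vec a)\rangle\le0$.

\EMPH{Step 2. Selection}
We argue as in the rising sun lemma. Let
$F_n=n\|\Lambda a\|_2^2+I(\vec a)-\frac1n$. By Step 1, the function
$\tau\mapsto\int_\tau^{t_0}F_n\frac{dt}t$ tends to $-\infty$ as $\tau\to0$. So there
is $t_n<1/n$ at which it attains its minimum over $[t_n,t_0]$. Then
$\int_{t_n}^\tau F_n\frac{dt}t\le0$ for all $\tau\in[t_n,t_0]$, and $F_n(t_n)\le0$
by continuity. Since $I(\vec a)$ is bounded, we deduce
$$
I(\vec a(t_n))\le\frac1n,\qquad\|\Lambda a(t_n)\|_2^2\le\frac Cn,\qquad
\int_{t_n}^{t_n+\lambda}\|\Lambda a\|_2^2\,\frac{dt}t\le\frac Cn\,\frac\lambda{t_n}.
$$
The lemma follows.
\end{proof}

\subsection{Strong convergence along a sequence of times}\label{SS:sequence}
Let $t_n$ be given by Lemma \ref{L:times}. We pass to subsequences freely. We first
show that an outgoing remainder must vanish.

\begin{lemma}\label{L:channel}
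Let $\beta\in(0,1)$. Let $\vec r_n$ be bounded in $\HH$ and equal to $\vec a(t_n)$
for $|x|>\beta t_n$. If $\|\Lambda_{t_n}\vec r_n\|_2^2+D_{t_n}(r_n)\to0$, then
$\vec r_n\to0$ in $\HH$.
\end{lemma}

\begin{proof}
Let $w_n$ be the free wave with data $\vec r_n$ at time $t_n$. For $t\ge t_n$ it is
supported in $\{|x|\le t\}$. By Claim \ref{C:identities}(c) and \eqref{Dlower},
there is a sequence $\eps_n\to0$ such that
\begin{equation}\label{outgoing}
\|\Lambda_t\vec w_n(t)\|_2^2+D_t(w_n(t))\le\eps_n\frac{t_n}t,\qquad t\ge t_n .
\end{equation}
Lemma \ref{L:sobolev} gives $\sup_{t\ge t_n}\|w_n(t)\|_p\to0$, and \eqref{interp}
then gives $\|w_n\|_{X([t_n,t_0])}\to0$.

Let $\Omega_n=\{|x|>t_0-(1-\beta)t_n\}$. The solution with data
$\vec v(t_n)+\vec r_n$ at time $t_n$ equals $u$ on $\Omega_n$ at time $t_0$. By
\eqref{pert},
$$
\|\nabla w_n(t_0)\|_{L^2(\Omega_n)}=\|\nabla a(t_0)\|_{L^2(\Omega_n)}+o(1).
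$$
This tends to $0$, because $a(t_0)$ is a fixed function supported in
$\{|x|\le t_0\}$. On the complement of $\Omega_n$, \eqref{Dlower} and
\eqref{outgoing} give
$$
\int_{\Omega_n^c}|\nabla w_n(t_0)|^2\le\frac{t_0}{(1-\beta)t_n}D_{t_0}(w_n(t_0))
\le\frac{\eps_n}{1-\beta}.
$$
So $\nabla w_n(t_0)\to0$ in $L^2$. By \eqref{outgoing}, $\partial_tw_n(t_0)\to0$ as
well. Finally $\|\vec r_n\|_\HH=\|\vec w_n(t_0)\|_\HH\to0$.
\end{proof}

\begin{prop}\label{P:sequence}
There exist $\ell$ with $|\ell|<1$, a sign $\iota$ and parameters $\lambda_n,x_n$
such that $\vec a(t_n)-\iota\vec W_\ell^{\lambda_n,x_n}\to0$ in $\HH$. Moreover
$\|\nabla W_\ell\|_2^2\ge\kappa\sigma$.
\end{prop}

\begin{proof}
If $\vec r_n$ is bounded in $\HH$, supported in $\{|x|\le t_n\}$, and
$\Lambda_{t_n}\vec r_n\to0$ in $L^2$, then by definition
\begin{equation}\label{ID}
I(\vec r_n)=D_{t_n}(r_n)-\|r_n\|_p^p+o(1).
\end{equation}

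\EMPH{Step 1. Existence of a weak limit}
Suppose that $\|a(t_n)\|_p\to0$. Then $D_{t_n}(a(t_n))\to0$, by \eqref{ID} and Lemma
\ref{L:times}. Lemma \ref{L:channel} gives $\vec a(t_n)\to0$, which contradicts
Lemma \ref{L:regular}. Thus (E3) provides $\lambda_n,x_n$ such that
$$
\lambda_n^ka(t_n,x_n+\lambda_n\cdot)\rightharpoonup U\ne0,\qquad
\|\nabla U\|_2^2<2\kappa\sigma .
$$
These functions are supported in the balls of center $-x_n/\lambda_n$ and radius
$t_n/\lambda_n$. As $U\ne0$, we have $\lambda_n\lesssim t_n$ and
$|x_n|\le t_n+C\lambda_n$. After changing $U$ by a fixed dilation and translation,
we are in one of two cases:
\begin{enumerate}
\item[(a)] $\lambda_n/t_n\to0$ and $x_n/t_n\to\ell$, with $|\ell|\le1$;
\item[(b)] $\lambda_n=t_n$ and $x_n=0$, so that $\supp U\subset\{|x|\le1\}$.
\end{enumerate}

\EMPH{Step 2. Identification of the limit}
For $s\in[0,1]$, let $A_n(s,y)=\lambda_n^ka(t_n+\lambda_ns,x_n+\lambda_ny)$. The
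pairs $\vec A_n$ are bounded in $L^\infty([0,1],\HH)$. By the theorems of Rellich
and Ascoli, $A_n\to A$ in $C([0,1],L^q_{\rm loc})$ for all $q<p$, and $A(0)=U$.
Since $\lambda_n\to0$ and $v([0,t_0])$ is compact in $L^p$, the same rescaling of
$v$ tends to $0$ in $C([0,1],L^p_{\rm loc})$. Hence $A$ solves \eqref{NLW} in the
sense of distributions. By Lemma \ref{L:times},
\begin{equation}\label{transport}
\partial_sA_n+\frac{x_n\cdot\nabla A_n+\lambda_n\Gamma A_n}{t_n+\lambda_ns}
\longrightarrow0
\end{equation}
in $L^2((0,1)\times\RR^N)$, and also in $L^2(\RR^N)$ at $s=0$.

In case (b) we get $(1+s)\partial_sA+\Gamma A=0$, that is,
$A=(1+s)^{-k}U(y/(1+s))$. Then $(\Gamma+1)\Gamma U-\Delta U=f(U)$, which Lemma
\ref{L:elliptic}(b) excludes. So we are in case (a), where
$\partial_sA+\ell\cdot\nabla A=0$ and $A=U(y-s\ell)$. By Lemma
\ref{L:elliptic}(a), $|\ell|<1$, $\|\nabla U\|_2^2\ge\kappa\sigma$, and we can
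adjust $\lambda_n,x_n$ so that $U=\iota W_\ell$. Using \eqref{transport} at $s=0$,
we conclude that $\vec A_n(0)\rightharpoonup\iota\vec W_\ell$ in $\HH$.

\EMPH{Step 3. The remainder}
Put $\rho_n=\sqrt{\lambda_nt_n}$ and
$$
\vec b_n=\iota\,\varphi_{\rho_n,x_n}\vec W_\ell^{\lambda_n,x_n},\qquad
\vec r_n=\vec a(t_n)-\vec b_n .
$$
As $\lambda_n/\rho_n\to0$, we have
$\vec b_n-\iota\vec W_\ell^{\lambda_n,x_n}\to0$ in $\HH$. On the support of
$\vec b_n$, $x/t_n\to\ell$ uniformly, and $\|b_n\|_2\lesssim\rho_n=o(t_n)$. Thus
$\Lambda_{t_n}\vec b_n\to0$, and so $\Lambda_{t_n}\vec r_n\to0$. Also,
$\vec r_n=\vec a(t_n)$ for $|x|>\beta t_n$, if $|\ell|<\beta<1$ and $n$ is large.

By \eqref{values}, $I(\vec W_\ell)=0$. The weak convergence of Step 2, (E4) and
\eqref{hypa} therefore give
$$
\limsup I(\vec r_n)=\limsup I(\vec a(t_n))\le0,\qquad
\limsup\|\nabla r_n\|_2^2<2\kappa\sigma-\kappa\sigma=\kappa\sigma .
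$$
By \eqref{ID} and Lemma \ref{L:sobolev}, there is $\theta<1$ such that
$$
D_{t_n}(r_n)\le\|r_n\|_p^p+o(1)\le\theta D_{t_n}(r_n)+o(1).
$$
Hence $D_{t_n}(r_n)\to0$, and Lemma \ref{L:channel} gives $\vec r_n\to0$.
\end{proof}

\subsection{Strong convergence for all times}\label{SS:alltimes}
By Proposition \ref{P:sequence} and \eqref{E0P0}, $E_0=E(\vec W_\ell)$ and
$P_0=-\ell E_0$. With $m$ as in Claim \ref{C:identities}(b), it follows from
\eqref{values} that, as $t\to0$,
\begin{gather}
\int m(a)=o(1),\label{mzero}\\
E(\vec a)+\ell\cdot P(\vec a)=\frac12\|\partial_ta+\ell\cdot\nabla a\|_2^2
+\frac12G_\ell(a)-\frac1p\|a\|_p^p=\frac{\sigma_\ell}N+o(1).\label{action}
\end{gather}
We measure the distance to the solitary waves by
$$
d(t)=\|a(t)\|_p^p-\sigma_\ell .
$$
This function is continuous, and $d(t_n)\to0$.

\begin{claim}\label{C:distance}
At the times where $|d(t)|\le\sigma_\ell/2$,
$$
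\|\partial_ta+\ell\cdot\nabla a\|_2
+\inf_{\pm,\lambda,c}\big\|\vec a(t)\mp\vec W_\ell^{\lambda,c}\big\|_\HH
\lesssim|d(t)|+o(1).
$$
\end{claim}

\begin{proof}
Let $V=\|a\|_p^p$. We can write \eqref{action} as
$$
\|\partial_ta+\ell\cdot\nabla a\|_2^2+\big(G_\ell(a)-\sigma_\ell^{2/N}\|a\|_p^2\big)
=\frac{2\sigma_\ell}N+\frac{2V}p-\sigma_\ell^{2/N}V^{2/p}+o(1).
$$
The function of $V$ on the right vanishes, together with its derivative, at
$V=\sigma_\ell$. So both nonnegative terms on the left are $O(d^2)+o(1)$. By (E1),
$a$ lies within $O(|d|)+o(1)$ of some $\alpha W_\ell^{\lambda,c}$ in $\hdot$.
Comparing $L^p$ norms, we get $|\alpha|=1+O(|d|)+o(1)$. The estimate of
$\partial_ta$ now follows from that of $\partial_ta+\ell\cdot\nabla a$.
\end{proof}

\begin{prop}\label{P:alltimes}
$\lim_{t\to0}d(t)=0$.
\end{prop}

\begin{proof}
Otherwise, fix $\delta\in(0,\sigma_\ell/2)$ with $\limsup|d|>\delta$. Let
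$\eps\in(0,\delta)$ be small. Since $d(t_n)\to0$, there are intervals $J=[s_1,s_2]$
arbitrarily close to $0$ such that
$$
|d(s_1)|=|d(s_2)|=\eps,\qquad|d|\ge\eps\ \text{ on }J,\qquad\max_J|d|>\delta .
$$
Choose $J$ so close to $0$ that $\nu(t)$, and the terms $o(1)$ in \eqref{mzero},
\eqref{action} and Claim \ref{C:distance}, are at most $\eps^2$ in absolute value
on $J$. All constants below are independent of $\eps$ and $J$. By Claim
\ref{C:distance}, there are $\iota_i,\lambda_i,c_i$ with
\begin{equation}\label{ends}
\big\|\vec a(s_i)-\iota_i\vec W_\ell^{\lambda_i,c_i}\big\|_\HH\lesssim\eps,\qquad i=1,2 .
\end{equation}
Put $T=s_2-s_1$ and $M=\eps T+\lambda_1+\lambda_2$. We will prove
\begin{equation}\label{twobounds}
M\lesssim\int_J|d|\lesssim\eps^{1/4}M,
\end{equation}
which is impossible for small $\eps$.

\EMPH{Step 1. The lower bound}
Clearly $\eps T\le\int_J|d|$. We show that $\lambda_1\lesssim\int_J|d|$ for small
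$\eps$; the proof for $\lambda_2$ is symmetric. If this fails, then
$\int_J|d|=o(\lambda_1)$ along a sequence of $\eps\to0$ and corresponding intervals
$J$. Let $s$ be the first time in $J$ with $|d(s)|=\delta$, and let
$$
g=\lambda_1^k\,a\big(s,c_1+(s-s_1)\ell+\lambda_1\cdot\big).
$$
On $[s_1,s]$, Claim \ref{C:distance} gives
$\|\partial_ta+\ell\cdot\nabla a\|_2\lesssim|d|$. Integrating in time,
$$
\big\|g-\lambda_1^ka(s_1,c_1+\lambda_1\cdot)\big\|_2
\lesssim\frac1{\lambda_1}\int_J|d|\longrightarrow0 .
$$
By \eqref{ends}, $r=g-\iota_1W_\ell$ tends to $0$ weakly in $\hdot$. By (E4),
$\|r\|_p^p=d(s)+o(1)$, so $\|r\|_p^p\to\delta$. From \eqref{action} at time $s$ and
\eqref{values}, we obtain $\frac12G_\ell(r)-\frac1p\|r\|_p^p\le o(1)$. The Sobolev
inequality for $G_\ell$ now gives $\sigma_\ell^{2/N}\delta^{2/p}\le\frac2p\delta$.
This contradicts $\delta<\sigma_\ell$.

\EMPH{Step 2. Localization}
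The decay of $W$ gives
$\|\vec W_\ell^{\lambda,c}\|_{|x-c|>\rho}\lesssim(\lambda/\rho)^{1/2}$. By
\eqref{ends} and \eqref{exterior},
\begin{equation}\label{tail}
\|\vec a(t)\|_{|x-c_1|>2\rho+T}\lesssim\eps+(\lambda_1/\rho)^{1/2},\qquad t\in J,\ \rho>0 .
\end{equation}
On the other hand, \eqref{ends} gives $\|\vec a(s_2)\|_{B(c_2,\lambda_2)}\gtrsim1$.
Take $\rho=K\lambda_1$ in \eqref{tail}, with $K$ a large constant. Then
$B(c_2,\lambda_2)$ must meet $\{|x-c_1|\le2K\lambda_1+T\}$. Consequently
\begin{equation}\label{centers}
T+|c_2-c_1|\lesssim M/\eps .
\end{equation}
Let $c(t)$ be the affine function with $c(s_i)=c_i$. Put $\xi=x-c(t)$ and
$R=\eps^{-3/2}M$. For small $\eps$ and $t\in J$, \eqref{centers} shows that
$|\xi|\ge R$ implies $|x-c_1|>R/2+T$. So \eqref{tail}, with $\rho=R/4$, yields
\begin{equation}\label{tail2}
\|\vec a(t)\|_{|\xi|>R}^2\lesssim\eps^{3/2},\qquad t\in J .
\end{equation}

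\EMPH{Step 3. The virial identity}
Let
$$
Q(u)=\varphi(\xi/R)\Big(\xi\cdot m(u)+\frac{N-1}2u\,\partial_tu\Big),\qquad
\Phi(t)=\int\big(Q(u)-Q(v)\big).
$$
We compute $\Phi'$ by Claim \ref{C:identities}(b). By \eqref{replace}, replacing
the difference between $u$ and $v$ by $a$ costs $O((1+|c'|)\eps^2)$. By
\eqref{tail2} and H\"older's inequality, the terms containing a derivative of
$\varphi$ are $O((1+|c'|)\eps^{3/2})$. Removing $\varphi$ from the other terms
costs the same. Using \eqref{mzero} and \eqref{action}, we get
\begin{align*}
\Phi'&=\frac1N\|a\|_p^p-E(\vec a)-\ell\cdot P(\vec a)-c'\cdot\int m(a)
+O\big((1+|c'|)\eps^{3/2}\big)\\
&=\frac dN+O\big((1+|c'|)\eps^{3/2}\big).
\end{align*}
The function $d$ has a fixed sign on $J$, and $T|c'|=|c_2-c_1|$. By
\eqref{centers},
\begin{equation}\label{virial}
\int_J|d|\lesssim|\Phi(s_1)|+|\Phi(s_2)|+\eps^{1/2}M .
\end{equation}

\EMPH{Step 4. The endpoint terms}
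At $t=s_i$, write $\vec a=\iota_i\vec B+\vec r$, where
$\vec B=\vec W_\ell^{\lambda_i,c_i}$ and $\|\vec r\|_\HH\lesssim\eps$. The density
$Q$ evaluated at $\iota_i\vec B$ is odd in $\xi$, so its integral is $0$. The
formula for $W$ gives
$$
|\xi||\nabla B|+|\xi|^2B^{p-1}\lesssim B,\qquad
\int_{|\xi|\le2R}B^2\lesssim\lambda_iR .
$$
Expand $Q(a)$ around $\iota_i\vec B$, and set
$\omega=|\nabla r|+|\dot r|+|r|/|\xi|$. By Hardy's inequality,
$\|\omega\|_2\lesssim\eps$. Using \eqref{replace} once more, we obtain
$$
|\Phi(s_i)|\lesssim\eps^2R+\int_{|\xi|\le2R}\big(B\,\omega+R\,\omega^2+R|r|^p\big)
\lesssim\eps^2R+\eps\sqrt{\lambda_iR}\lesssim\eps^{1/4}M .
$$
With \eqref{virial}, this proves the upper bound in \eqref{twobounds}.
\end{proof}

\subsection{End of the proof}\label{SS:end}
By Proposition \ref{P:alltimes} and Claim \ref{C:distance}, the distance from
$\vec a(t)$ to $\mathcal M\cup(-\mathcal M)$ tends to $0$, where
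$\mathcal M=\{\vec W_\ell^{\lambda,c}\}_{\lambda,c}$. Since $W_\ell>0$, the sets
$\mathcal M$ and $-\mathcal M$ are at positive distance from each other. By
continuity, $\dist(\vec a(t),\iota\mathcal M)\to0$ for a fixed sign $\iota$.

\EMPH{Smooth parameters}
Let $\theta(t)=t+\dist(\vec a(t),\iota\mathcal M)$. Cover $(0,t_0]$ by relatively
open intervals $J$, on each of which a fixed pair $(\lambda_J,c_J)$ satisfies
$\|\vec a(t)-\iota\vec W_\ell^{\lambda_J,c_J}\|_\HH<\theta(t)$. Take a subordinate
smooth partition of unity $\psi_J$, and put
$(\lambda(t),x(t))=\sum_J\psi_J(t)(\lambda_J,c_J)$. Recall that
$\|\vec W_\ell^{\lambda',c'}-\vec W_\ell^{\lambda,c}\|_\HH\to0$ if and only if
$|\lambda'/\lambda-1|+|c'-c|/\lambda\to0$. The second condition is preserved by
convex combinations of the pairs $(\lambda',c')$. Therefore
\begin{equation}\label{final}
\vec a(t)-\iota\vec W_\ell^{\lambda(t),x(t)}\longrightarrow0\quad\text{in }\HH .
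\end{equation}
We extend $\lambda>0$ and $x$ smoothly to the rest of the time interval.

\EMPH{Behaviour of the parameters}
As $\vec a(t)$ vanishes for $|x|>t$, \eqref{final} gives
$\|\vec W_\ell^{\lambda(t),x(t)}\|_{|x|>t}\to0$. This forces $\lambda(t)/t\to0$,
and $|x(t)|\le t$ for small $t$. By \eqref{id1}, the function
$\int x\,(e(u)-e(v))$ has derivative $-P_0=\ell E_0$, and it is $O(t)$. So it equals
$t\ell E_0$, and \eqref{replace} gives $\int\frac xt\,e(a)\to\ell E_0$.

By \eqref{final}, the integral of $|e(a)|$ over $\{|x-x(t)|>\sqrt{t\lambda(t)}\}$
tends to $0$. Hence $\int\frac{x-x(t)}t\,e(a)\to0$. Since
$\int e(a)\to E_0>0$, we conclude that $x(t)/t\to\ell$.

\EMPH{Conclusion}
All of the above applies to each $a_j$ of Lemma \ref{L:regular}. Thus
$\lim\|\nabla a_j(t)\|_2^2\ge\kappa\sigma$ for every $j$, and \eqref{hypa} forces
$j_0=1$. So $u=v+a$ is the original solution, with time reversed. Returning to the
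original time variable changes the sign of the second components, and hence
changes $\ell$ into $-\ell$. Since $\vec v$ is continuous at $0$, this proves the
first part of Theorem \ref{T}.

Finally, assume \eqref{hypDKM} with $\eta_0\le\sigma/7$. Then \eqref{hyp} holds,
because $2\kappa>\frac87$. The concentrating term tends weakly to $0$, so by
\eqref{values},
$$
\sigma+\eta_0\ge\|\nabla W_\ell\|_2^2+k\|\ell\cdot\nabla W_\ell\|_2^2
=\frac\sigma2\Big(\gamma+\frac1\gamma\Big)
=\sigma\sqrt{1+\frac{|\ell|^4}{4\gamma^2}}\,.
$$
Hence $|\ell|^4\le4\big((1+\eta_0/\sigma)^2-1\big)\le9\eta_0/\sigma$. This
completes the proof of Theorem \ref{T}. \qed

\end{document}
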